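\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}

{\huge Lie deformations of flat fronts and linear Weingarten surfaces}

\vspace{0.2in}

{\huge Les d\'eformations de Lie des fronts plats et des surfaces de
Weingarten lin\'eaires}

\vspace{0.5in}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:} We characterize flat fronts in hyperbolic space by their
Lie invariants alone, with an exact list of exceptions. More generally, we
classify the linear Weingarten surfaces that have more than one parameter
of Lie deformations.
\end{quote}

\vspace{0.2in}

\begin{quote}
{\bf R\'esum\'e:} Nous caract\'erisons les fronts plats de l'espace
hyperbolique par leurs seuls invariants de Lie, avec la liste exacte des
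exceptions. Plus g\'en\'eralement, nous classifions les surfaces de
Weingarten lin\'eaires dont les d\'eformations de Lie d\'ependent de plus
d'un param\`etre.
\end{quote}

\section{Introduction}
Burstall, Hertrich-Jeromin and Rossman \cite{bhr10} recognized flat fronts
in hyperbolic space among Demoulin's $\Omega$-surfaces \cite{de11} by two
fixed spheres, one touched by each isothermic sphere congruence. They also
showed that the Calapso transformation gives a $1$-parameter Lie
deformation through flat fronts. This theory was extended to linear
Weingarten surfaces in \cite{bhr12} and \cite{bhpr19}, with sphere
complexes or conserved quantities in place of the spheres.

In all these characterizations the fixed objects are part of the
hypothesis. Here we determine exactly when that hypothesis can be dropped.
For a flat front, the two Lie invariants $\beta$ and $\gamma$ combine into
a holomorphic function $h=\beta-i\gamma$. We show that holomorphicity of
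$h$ alone produces the two fixed spheres, unless $h$ belongs to an explicit
list depending on finitely many constants. For every $h$ in the list the
conclusion fails: almost no surface with these invariants is a flat front
(Theorems \ref{flat} and \ref{char}).

This amounts to finding \emph{all} Lie deformations of a flat front, and we
solve that problem for every non-tubular linear Weingarten surface
(Theorems \ref{flat} and \ref{main}). For example, a surface of non-zero
constant mean or Gauss curvature in $\R^3$, other than a channel surface,
has further deformations if and only if all its curvature lines are
spherical. When the Gauss equation is Liouville's equation there are
exactly four more families.

Musso and Nicolodi \cite{muni06} proved that the deformations of a
non-degenerate surface depend on at most three parameters. Ferapontov
\cite[\S3]{fe02}, following Finikov's work in projective geometry, gave
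differential equations for the surfaces with three parameters, and showed
that surfaces with two families of spherical curvature lines are among
them, see also \cite{cps21}. Whether exactly two parameters can occur is
left open in \cite[\S4]{muni06}. Our classification shows that they do,
already for flat fronts.

All results are local. As in \cite{muni06}, surfaces are assumed to be
\emph{non-degenerate}: they have no umbilics and both curvature sphere
congruences are immersed.\footnote{On a connected analytic surface this
holds on a dense open set, unless the surface is a sphere or a channel
surface.}

\section{Linear Weingarten surfaces and their Lie invariants}
Let $f$ be a Legendre immersion into the space of null $2$-planes of
$\R^{4,2}$, defined on a rectangle of curvature line coordinates $(u,v)$.
The condition $|s_{1v}|^2=|s_{2u}|^2=1$ fixes lifts $s_1,s_2$ of the
curvature spheres up to sign, and then
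$$
   s_{1u}=\beta s_2,\qquad s_{2v}=\gamma s_1 .
$$
Non-degeneracy means $\beta\gamma\neq0$. The triples $s_1,s_{1v},s_{1vv}$
and $s_2,s_{2u},s_{2uu}$ are orthogonal to each other and form a frame.
With $P=-\frac12|s_{2uu}|^2$ and $Q=-\frac12|s_{1vv}|^2$ its compatibility
conditions are
\begin{equation}\label{gc}
\begin{gathered}
   P_v=2\beta\gamma_u+\gamma\beta_u,\qquad
   Q_u=2\gamma\beta_v+\beta\gamma_v,\\
   \gamma_{uuu}+\beta_{vvv}=2P\gamma_u+P_u\gamma+2Q\beta_v+Q_v\beta .
\end{gathered}
\end{equation}
Every solution of \eqref{gc} belongs to a Legendre immersion, unique up to
Lie sphere transformation, see \cite{bl29} or \cite[\S2]{fe02}. In new
coordinates $\hat u(u),\hat v(v)$ the invariants become
$\hat\beta=\beta\hat v'/\hat u'^2$ and $\hat\gamma=\gamma\hat u'/\hat v'^2$.
The \emph{Lie deformations} of $f$ are the Legendre immersions with the
same $\beta$ and $\gamma$, taken up to Lie sphere transformation. These are
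its second order deformations, see \cite{muni06}.

We call $f$ \emph{linear Weingarten} if there are constant vectors $q^\pm$,
real or complex conjugate, such that $a^\pm=(s_1,q^\pm)$ and
$b^\pm=(s_2,q^\pm)$ satisfy
$$
   a^+b^-=-a^-b^+\neq0 .
$$
In other words, the sphere congruences $f\cap(q^\pm)^\perp$ separate the
curvature spheres harmonically. Every non-tubular linear Weingarten surface
in a space form has this property \cite{bhr12}. Flat fronts in hyperbolic
space are precisely the case where $q^\pm$ are real and null with
$(q^+,q^-)\neq0$, see \cite{bhr10}.

Since $a^\pm_u=\beta b^\pm$ and $b^\pm_v=\gamma a^\pm$, we have
$(a^+a^-)_u=(b^+b^-)_v=0$. After reparametrizing $u$ and $v$ and adjusting
signs we may therefore assume that
\begin{equation}\label{ab}
   a^\pm=e^{\pm\eps\varphi},\qquad b^\pm=\pm\eps e^{\pm\eps\varphi},
\end{equation}
where $\varphi$ is real, $\eps=1$ for real $q^\pm$ and $\eps=i$ otherwise.
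Then $\beta=\varphi_u$ and $\gamma=\eps^2\varphi_v$. Expanding a constant
vector $q$ in the frame gives
$$
   |q|^2=a_v^2-2aa_{vv}+2Qa^2+b_u^2-2bb_{uu}+2Pb^2 ,
$$
where $a=(s_1,q)$ and $b=(s_2,q)$. With
$\Delta=\partial_u^2+\eps^2\partial_v^2$ we obtain
\begin{align*}
   e^{\mp2\eps\varphi}|q^\pm|^2
     &=2(\eps^2P+Q)-\varphi_u^2-\eps^2\varphi_v^2\mp2\eps^3\Delta\varphi,\\
   (q^+,q^-)&=2(Q-\eps^2P)+3(\varphi_u^2-\eps^2\varphi_v^2).
\end{align*}
Setting $c=-\frac14(q^+,q^-)$, these three equations become
\begin{equation}\label{gauss}
   \Delta\varphi=F(\varphi):=\tfrac\eps4
   \bigl(|q^-|^2e^{2\eps\varphi}-|q^+|^2e^{-2\eps\varphi}\bigr)
\end{equation}
and
\begin{equation}\label{pq}
\begin{aligned}
   \eps^2P&=\varphi_u^2-\tfrac{\eps^2}2\varphi_v^2
      +\tfrac{\eps^2}4F'(\varphi)+c,\\
   Q&=\eps^2\varphi_v^2-\tfrac12\varphi_u^2
      +\tfrac{\eps^2}4F'(\varphi)-c .
\end{aligned}
\end{equation}

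Conversely, let $\Delta\varphi=F(\varphi)$ with $F''=4\eps^2F$, and let
$c\in\R$. Substitution shows that \eqref{pq} solves \eqref{gc}. Define
vector fields $q^\pm$ by requiring their products with the frame to be the
functions \eqref{ab} and the corresponding derivatives. As $(a^\pm,b^\pm)$
satisfies the same first order system as $(s_1,s_2)$, the vector $q^\pm_u$
is orthogonal to $s_1,s_{1v},s_{1vv},s_2,s_{2u}$, and so is a multiple of
$s_2$. The computation above shows that $|q^\pm|^2$ is constant, and
$(s_2,q^\pm)\neq0$. Hence $q^\pm_u=0$, and likewise $q^\pm_v=0$. This is
the form in which we shall use the results of \cite{bhr10} and
\cite{bhr12}:

\begin{lemma}\label{normal}
A surface is linear Weingarten if and only if, in suitable curvature line
coordinates, $\beta=\varphi_u$ and $\gamma=\eps^2\varphi_v$, where
$\Delta\varphi=F(\varphi)$ with $F''=4\eps^2F$, and \eqref{pq} holds for
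some $c\in\R$. All such $\varphi$ and $c$ occur. Flat fronts in hyperbolic
space are given by $\eps=1$, $F=0$ and $c\neq0$.
\end{lemma}

From now on $f$ is as in the lemma. By \eqref{gc}, its Lie deformations are
obtained by replacing $(P,Q)$ with $(P+\eps^2U,Q-V)$, where $U=U(u)$ and
$V=V(v)$ satisfy
\begin{equation}\label{def}
   2\rho\,\varphi_{uv}+U'\varphi_v-V'\varphi_u=0,\qquad\rho:=U-V .
\end{equation}
We identify the set of Lie deformations with the vector space $\D$ of
solutions $(U,V)$. Constants $U=V$ merely change $c$. For a flat front this
is the deformation of \cite{bhr10}, which multiplies $c$ by $1-2\lambda$.
Since \eqref{def} is real and linear, we may use complex solutions to
compute $\dim\D$.

We take $\varphi$ to be real analytic. This is automatic for $\eps=1$. For
$\eps=i$ it is automatic near any point where a solution of \eqref{def} has
$\rho\neq0$, for the following reason. Equations \eqref{gauss} and
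\eqref{def} and their first derivatives express the second and third
derivatives of $\varphi$ through
\begin{equation}\label{tuple}
   e^{2\eps\varphi},\ \varphi_u,\ \varphi_v,\ \varphi_{uu},\
   U,\dots,U''',\ V,\dots,V''' .
\end{equation}
The identity $\Delta(\varphi_{uv})=F(\varphi)_{uv}$ expresses
$U'''\varphi_v-\eps^2V'''\varphi_u$ through the entries of \eqref{tuple}
other than $U'''$ and $V'''$, and its two derivatives give $U''''$ and
$V''''$. Thus, for either $\eps$, the derivatives of the functions
\eqref{tuple} are rational in these functions, with denominators dividing
a power of $e^{2\eps\varphi}\rho\varphi_u\varphi_v$.

Put $\theta=\varphi_u/\varphi_v$ and $\kappa=-2\varphi_{uv}/\varphi_v$.
Then \eqref{def} and its $v$-derivative read
$$
   U'=\theta V'+\kappa\rho,\qquad
   V''=\theta^{-1}\bigl((\kappa-\theta_v)V'-\kappa_v\rho\bigr).
$$
So $(U,V,V')$ is parallel for an analytic connection of rank $3$; in
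particular, local solutions extend over the rectangle. The $u$-derivative
of the second equation is a linear relation between $\rho$ and $V'$, in
which $V'$ has coefficient $-3(\log\theta)_{uv}$. We recover,
cf \cite{muni06}:

\begin{lemma}\label{bound}
The dimension of $\D$ does not change when the rectangle is shrunk. It is
at most $3$, and equality requires $(\log(\varphi_u/\varphi_v))_{uv}=0$.
\end{lemma}

A deformation with $\rho\neq0$ violates \eqref{pq}, but it might still be
linear Weingarten with other data $\hat u,\hat v,\hat\varphi,\hat\eps$. To
see that this is rare, suppose $\dim\D\geq2$ and attach to such data the
functions $U=\eps^2\hat\eps^2\hat u'^2$ and $V=\hat v'^2$. The
transformation rule for $\beta$ and $\gamma$ shows that, up to constant
factors, $d\hat\varphi$ is $(UV)^{-1/2}(V\varphi_udu+U\varphi_vdv)$ and
$\hat\Delta\hat\varphi$ is
$$
   H=(UV)^{-1/2}\bigl(V(\varphi_u/U)_u+\eps^2U(\varphi_v/V)_v\bigr).
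$$
Closedness of $d\hat\varphi$ says that $(U,V)\in\D$. As $H$ is a function
of $\hat\varphi$, we also have
$$
   J:=(UV)^{5/2}(U\varphi_vH_u-V\varphi_uH_v)=0 .
$$
At a fixed point $(u_0,v_0)$, $J$ is a homogeneous polynomial on $\D$. If
$U(u_0)=0$ then, by \eqref{def}, its value is
$$
   V^3U'\varphi_u\bigl(\tfrac52U'\varphi_v+V\varphi_{uv}
      +\tfrac12V'\varphi_u\bigr)=3V^3U'^2\varphi_u\varphi_v .
$$
Now $\D$ has a non-constant element: a constant element with $U\neq V$
forces $\varphi_{uv}=0$, and then $U'=\varphi_u$, $V'=\varphi_v$ is a
solution. By symmetry we may suppose that $\rho U'\neq0$ at some point
$(u_0,v_0)$. Subtracting the constant $U(u_0)$ from $U$ and $V$ shows that
$J$ is not the zero polynomial there.

By scaling $\hat q^\pm$ we can arrange $V(v_0)=1$. The pairs $(U,V)$
attached to linear Weingarten deformations then lie in an algebraic set of
dimension at most $\dim\D-2$. By \eqref{pq} in the new coordinates, such a
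pair and one constant $\hat c$ determine the deformation, and do so
smoothly. These deformations therefore form a null set in $\D$. Applying
this to countably many subrectangles, we conclude:

\begin{thm}\label{dich}
Let $f$ be linear Weingarten. If $\dim\D=1$ then every Lie deformation of
$f$ is linear Weingarten, and is given by \eqref{pq}. If $\dim\D\geq2$ then
almost every Lie deformation of $f$ is not linear Weingarten on any open
set.
\end{thm}

\section{Deformation and characterization of flat fronts}
Suppose that $F=0$. We allow $\eps=i$, which includes the intrinsically
flat surfaces of $S^3$. Put $z=u+i\eps v$ and $\tilde z=u-i\eps v$. Then
$h=2\varphi_z$ depends only on $z$, and $\tilde h=2\varphi_{\tilde z}$ only
on $\tilde z$. For $\eps=1$ we have $h=\beta-i\gamma$ and $\tilde h=\bar h$.
The conditions on $\rho$ become
\begin{equation}\label{kill}
   (\rho h)_z=(\rho\tilde h)_{\tilde z},\qquad
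   \rho_{zz}=\rho_{\tilde z\tilde z},
\end{equation}
and their solution space has dimension $\dim\D-1$. The first equation says
that the conformal vector field
$$
   X=\varphi_v\partial_u+\varphi_u\partial_v
    =i\eps(h\partial_z-\tilde h\partial_{\tilde z})
$$
is a Killing field of the Liouville metric $(U-V)(du^2+\eps^2dv^2)$. So we
are looking for Liouville metrics with a prescribed Killing
field.\footnote{Liouville metrics with a Killing field go back to Darboux
and Koenigs \cite{ko96}, and the computation that follows is in their
spirit. Here the coordinates and the field are given, and the metric is
the unknown.}

Assume first that $h\tilde h\neq0$. Introduce coordinates by $d\zeta=dz/h$
and $d\tilde\zeta=d\tilde z/\tilde h$, write $\zeta=x+y$ and
$\tilde\zeta=x-y$, and set
$$
   a(\zeta)=h^{-2},\qquad\tilde a(\tilde\zeta)=\tilde h^{-2},\qquad
   b=a-\tilde a .
$$
Then $b_{xx}=b_{yy}$, and $b\neq0$ because $\varphi_u\varphi_v\neq0$. The
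first equation of \eqref{kill} says that $\lambda=\rho h\tilde h$ depends
only on $x$. In that case
$4h\tilde h\rho_{zz}=a\lambda''+3a'\lambda'+2a''\lambda$, so that the
second equation becomes
\begin{equation}\label{ode}
   b\lambda''+3b_x\lambda'+2b_{xx}\lambda=0 .
\end{equation}

Two independent solutions $\lambda(x)$ determine the coefficient $b_x/b$.
Hence $\dim\D=3$ exactly when $b$ is the product of a function of $x$ and a
function of $y$. Such a product satisfies $b_{xx}=kb$ with $k$ constant, so
that $a''=ka+l$ and $\tilde a''=k\tilde a+l$ with a common constant $l$.
Given these equations, the product condition $bb_{xy}=b_xb_y$ says that the
constants $a'^2-ka^2-2la$ and $\tilde a'^2-k\tilde a^2-2l\tilde a$ have a
common value $m$. With $R(h)=\frac14(k+2lh^2+mh^4)$, all this means that
$h(z)$ and $\tilde h(\tilde z)$ both satisfy
\begin{equation}\label{jacobi}
   h'^2=R(h),\qquad h''=\tfrac12R'(h).
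\end{equation}
Averaging $R$ with its conjugate makes its coefficients real.

If instead $\tilde h\equiv0$, say, then \eqref{kill} gives
$\rho=\nu(\tilde z)/h(z)$ with $\nu''/\nu=h\,(1/h)''$. So $\dim\D=3$ if
$h\,(1/h)''$ is constant, and $\dim\D=1$ otherwise. The former condition is
\eqref{jacobi} with $R(0)=0$, that is, \eqref{jacobi} for both $h$ and
$\tilde h$.

Now suppose that $b$ is not a product, and that \eqref{ode} has a solution
$\lambda\neq0$. Put $\ell=\lambda'/\lambda$. The functions $b(\cdot,y)$
span the whole solution space of
$$
   g''=r_1g'+r_0g,\qquad r_1=-\tfrac32\ell,\quad
   r_0=-\tfrac12(\ell'+\ell^2).
$$
Since $b_{xx}=b_{yy}$, this space is invariant under $d^2/dx^2$. Computed
in the coordinates $(g(x),g'(x))$, the trace of this endomorphism is
$$
   r_1'+r_1^2+2r_0=\tfrac54(\ell^2-2\ell').
$$
It is constant, so $\ell''=\ell\ell'$ and $\ell'/\lambda$ is constant. This
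says that the metric $\lambda\,d\zeta\,d\tilde\zeta=\rho\,dz\,d\tilde z$
has constant curvature. We have shown:

\begin{thm}\label{flat}
Let $f$ be a flat front in hyperbolic space or, more generally, a linear
Weingarten surface with $|q^+|^2=|q^-|^2=0$.
\begin{itemize}
\item[(i)] If $h$ and $\tilde h$ satisfy \eqref{jacobi} for one real even
polynomial $R$ of degree at most $4$, then $\dim\D=3$.
\item[(ii)] If they do not, but $X$ is a Killing field of a metric
$(U-V)(du^2+\eps^2dv^2)$ of constant curvature on some open set, then
$\dim\D=2$.
\item[(iii)] In all other cases $\dim\D=1$.
\end{itemize}
\end{thm}

For $\eps=1$ we make this explicit. Here $x=\operatorname{Re}\zeta$ and
$b=2i\operatorname{Im}a$; we write $\eta=\operatorname{Im}\zeta$. Constant
curvature means that $\mu=|\lambda|^{-1/2}$ satisfies $\mu''=k\mu$ with
$k\in\R$. As an equation for $b$, \eqref{ode} has the solutions $\mu$ and
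$\mu\int\mu\,dx$. Imposing harmonicity of $\operatorname{Im}a$ in the
three cases $\mu=1$, $\mu=x-x_0$ and $k\neq0$ gives the last three items of
the following list. Thus $\dim\D\geq2$ if and only if $h$ is
\emph{exceptional}, by which we mean that one of the following holds for
$h$, or for $a=h^{-2}$ as a function of $\zeta=\int dz/h$:
\begin{itemize}
\item $h'^2$ is a real even polynomial in $h$ of degree at most $4$;
\item $a=c_2\zeta^2+c_1\zeta+c_0$ with $c_2\in\R$ and $c_0,c_1\in\C$;
\item $a$ is a real polynomial of degree at most $4$ in $i(\zeta-x_0)$,
   where $x_0\in\R$;
\item $\operatorname{Im}a=\mu(x)g_1(\eta)+\mu(x)\mu'(x)g_2(\eta)$ with real
   functions satisfying $\mu''=k\mu$, $g_1''=-kg_1$ and $g_2''=-4kg_2$ for
   some $k\neq0$.
\end{itemize}

For any Legendre immersion, holomorphicity of $\beta-i\gamma$ means that
$\beta\,du+\gamma\,dv$ is the differential of a harmonic function. By Lemma
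\ref{normal} such an immersion is a Lie deformation of a flat front.
Theorems \ref{dich} and \ref{flat} therefore remove the fixed spheres from
the hypothesis of \cite{bhr10} whenever this is possible:

\begin{thm}\label{char}
Every flat front in hyperbolic space has curvature line coordinates in
which $h=\beta-i\gamma$ is a holomorphic function of $u+iv$. Conversely,
let $f$ be a non-degenerate Legendre immersion with holomorphic $h$.

If $h$ is not exceptional then each of the sphere congruences $s_1\pm s_2$
touches a fixed sphere. Moreover $f$ is a flat front, unless it is the one
surface with this $h$ whose fixed spheres are in oriented contact
$(c=0)$.

If $h$ is exceptional then the surfaces with this $h$ form an affine space
of dimension $2$ or $3$, and almost none of them is a flat front.
\end{thm}

For an example of Theorem \ref{flat}(ii), take $h=\alpha/\cosh z$ with
$\alpha^2\notin\R$. Then $\rho=|\cosh z|^2=\sinh^2u+\cos^2v$ solves
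\eqref{kill}, whereas $h'^2=h^2-\alpha^{-2}h^4$ does not have real
coefficients. The corresponding flat fronts have exactly two parameters of
Lie deformations, which answers the question of \cite{muni06}.

\section{Deformation of the other linear Weingarten surfaces}
Now let $F\neq0$. Interchanging $q^\pm$ if necessary, we have
$|q^-|^2\neq0$. With $\psi=2\eps\varphi$ and $w=e^\psi$, equation
\eqref{gauss} reads
$$
   \Delta\psi=G:=aw+bw^{-1},
$$
where $a\neq0$ and $b$ now denote constants. Note that $b=0$ if and only if
$q^+$ is null, and that this forces $\eps=1$.

Assume that \eqref{def} has a solution with $\rho\neq0$. We shall determine
$w$ by continuing it to the locus $U=V$, which need not meet the given
domain. Most of the work goes into showing that this continuation is
possible. We treat all functions as holomorphic functions on a bidisc,
which we shrink freely.

Neither $U$ nor $V$ is constant. If both were, then $\psi_{uv}=0$ and hence
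$0=G_{uv}=G\psi_u\psi_v$, which is false. If only $V$ were constant, say
$V=0$, then \eqref{def} would give $\psi=U^{-1/2}g(v)+l(u)$ with $g$
non-constant. The functions $\Delta\psi(u,\cdot)$ would lie in the span of
$1,g,g''$, whereas the $G(u,\cdot)$ span an infinite dimensional space.

So $s=U$ and $t=V$ are coordinates, and $\rho=s-t$. Write $A(s)=U'^2$,
$B(t)=-\eps^2V'^2$, $p=\psi_s$ and $q=\psi_t$. Equation \eqref{def} becomes
the Euler--Poisson--Darboux equation
\begin{equation}\label{epd}
   L\psi:=2\rho\,\psi_{st}-\psi_s+\psi_t=0,
\end{equation}
that is, $p_t=q_s=(p-q)/(2\rho)$. The Gauss equation becomes
\begin{equation}\label{g2}
   Ap_s+\tfrac12A'p-Bq_t-\tfrac12B'q=G .
\end{equation}
Let $k_1=\C(s,A,A',\dots)$ and $k_2=\C(t,B,B',\dots)$. Both lie in the
field generated by \eqref{tuple}, so they are finitely generated. Together
they generate the field of fractions $k$ of $k_1\otimes_\C k_2$.

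\medskip\noindent{\it Step 1: $w$ is algebraic over $k$.}
For $\psi_{uu}=Ap_s+\frac12A'p$, equation \eqref{epd} gives
$$
   (\psi_{uu})_t=\frac{\psi_{uu}}{2\rho}-\frac{A'q}{4\rho}
      -\frac{3A(p-q)}{4\rho^2},
$$
and it follows that $(L+2/\rho)\psi_{uu}\in kp+kq$. By symmetry the same
holds for $\psi_{vv}$. Since $LG=2\rho Gpq$, applying $L+2/\rho$ to
\eqref{g2} yields
\begin{equation}\label{con}
   pq+\rho^{-2}=(l_1p+l_2q)/G\qquad\text{with }l_1,l_2\in k .
\end{equation}

Suppose that $w$ is transcendental over $k$. Then the field generated by
$k$, $w$ and their derivatives has a valuation, trivial on $k$, whose
maximal ideal contains $\omega=1/w$. This ideal also contains
$1/G=\omega/(a+b\omega^2)$. Call the elements of the valuation ring finite.

If $p$ and $q$ are both finite, then they are units by \eqref{con}.
Differentiating \eqref{con} shows that $p_s$ and $q_t$ are finite. By
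\eqref{g2} $G$ is finite, which it is not.

By symmetry we may thus assume that $\pi=1/p$ lies in the maximal ideal.
Let $\mathcal{O}$ be the ring of values at $(\pi,\omega)$ of those rational
functions of two variables over $k$ that are regular at the origin. It is a
local ring of finite elements, and we write $\equiv$ for congruence modulo
$(\pi,\omega)$. Solving \eqref{con} gives $q=\Phi(\pi,\omega)$, where
$\Phi$ is such a rational function with $\Phi(0,0)=0$ and
$\Phi_\pi(0,0)=-\rho^{-2}$. Since $\omega_t=-q\omega$ and
$\pi_t=-\pi^2(p-q)/(2\rho)$ lie in $\mathcal{O}$, so does $q_t$. Next,
$$
   \frac{1-\pi q}{2\rho}=\pi q_s
      =\pi\Phi_s-\omega\Phi_\omega+\Phi_\pi\,\pi\pi_s ,
$$
where $\Phi_s$ arises by differentiating the coefficients. Hence
$\pi\pi_s\in\mathcal{O}$ and $\pi\pi_s\equiv-\rho/2$. In particular
$\pi\partial_s$ preserves $\mathcal{O}$, and $\pi_s$ is not finite.

As $\pi^3p_s=-\pi\pi_s$, equation \eqref{g2} shows that
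$\pi^3G\equiv A\rho/2$ is a unit of $\mathcal{O}$. Therefore
$$
   \pi\partial_s\log(\pi^3G)=3\pi_s+\frac{a-b\omega^2}{a+b\omega^2}
$$
lies in $\mathcal{O}$. This makes $\pi_s$ finite, a contradiction.

\medskip\noindent{\it Step 2: $\xi=\rho p$ is a finite sum
$\sum f_j(s)g_j(t)$.}
Choose smooth affine varieties $Y_1$ and $Y_2$ with function fields $k_1$
and $k_2$, on which $s,\partial_s$ and $t,\partial_t$ respectively are
regular. By Step 1, $w$ is a multivalued algebraic function on
$Y_1\times Y_2$, and the logarithm of each branch solves \eqref{epd}.

Let $\Sigma\subset Y_1\times Y_2$ be an irreducible hypersurface that
dominates both factors. We claim that $\partial_s$ is not everywhere
tangent to $\Sigma$. Otherwise it preserves the ideal of $\Sigma$ in
$k_1\otimes k_2$, which is proper and non-zero. Take a non-zero element
$\sum f_j\otimes g_j$ of this ideal with as few terms as possible, and with
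$f_1=1$. Its $s$-derivative has fewer terms, so it vanishes. Then all $f_j$
are constant and the element is a unit, which is impossible. The same
argument applies to $\partial_t$.

Near a general point of $\Sigma=\{\tau=0\}$, each branch has a Puiseux
expansion $\psi=N\log\tau+\sum_{\nu\geq0}\psi_\nu\tau^\nu$. Suppose first
that $\rho\not\equiv0$ on $\Sigma$. The leading terms of $L(\log\tau)$ and
of $L(\psi_\nu\tau^\nu)$, for $\nu\notin\mathbb{Z}$, are
$$
   -2\rho\tau_s\tau_t\tau^{-2}\qquad\text{and}\qquad
   2\nu(\nu-1)\rho\tau_s\tau_t\psi_\nu\tau^{\nu-2}.
$$
Hence $N=0$ and, by considering the least one, there is no non-integral
exponent. If $\rho\equiv0$ on $\Sigma$, take $\tau=\rho$. Then
$L(\log\rho)=0$ and $L(\psi_\nu\rho^\nu)$ has leading term
$-2\nu^2\psi_\nu\rho^{\nu-1}$, so again all exponents are integers. In both
cases every branch of $\xi$ is holomorphic at general points of $\Sigma$.

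Any other irreducible hypersurface is pulled back from one factor. After
shrinking $Y_1$ and $Y_2$, the function $\xi$ therefore has neither poles
nor branching in codimension one, and so has none at all. Its monodromy is
a finite quotient of $\pi_1(Y_1)\times\pi_1(Y_2)$. Thus $\xi$ becomes a
regular function on a product $Y_1'\times Y_2'$ of finite unramified
covers, which are again affine varieties. Such a function is a finite sum
of products of regular functions on the factors. These are algebraic over
$k_1$ and $k_2$ respectively, so they are functions of $s$ and of $t$ on a
smaller bidisc.

\medskip\noindent{\it Step 3: the form of $w$.}
By \eqref{epd} we have
\begin{equation}\label{xi}
   2\rho\,\xi_{st}+\xi_s+\xi_t=0 .
\end{equation}
Take the $f_j$, and also the $g_j$, to be linearly independent. For any
constant $e$, equation \eqref{xi} can be written as
$$
   \sum\bigl(2(s-e)f_j'+f_j\bigr)g_j'=\sum f_j'\bigl(2(t-e)g_j'-g_j\bigr).
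$$
Choose $e$ so that $\sqrt{t-e}$ is not in the span of the $g_j$. Then the
functions $2(t-e)g_j'-g_j$ are independent. Hence the vector
$\mathbf{f}=(f_j)$ satisfies $\mathbf{f}'=E\,(2(s-e)\mathbf{f}'+\mathbf{f})$
with a constant matrix $E$, and so
$\mathbf{f}=(1-2(s-e)E)^{-1/2}\mathbf{f}_0$. By the Jordan form of $E$,
each $f_j$ is a linear combination of functions
\begin{equation}\label{terms}
   s^l\quad\text{and}\quad(s-e_i)^{-l-1/2},\qquad l=0,1,2,\dots
\end{equation}
Thus $p$ and $q=p-2\rho p_t$ are algebraic in $s$ for fixed $t$. By
symmetry they are algebraic in $t$ for fixed $s$. So the $g_j$ are
algebraic, and $p$ and $q$ lie in the field $\mathcal{A}$ of algebraic
functions of $(s,t)$.

We claim that $w$ is algebraic in at least one variable when the other is
fixed. We may assume $w\notin\mathcal{A}$, so that $w$ and $w^{-1}$ are
independent over $\mathcal{A}$. Using a Wronskian, form the monic linear
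differential operator $T_1$ in $\partial_t$ whose kernel is spanned by $p$
and $p_s$ over the functions of $s$. Its coefficients lie in $\mathcal{A}$.
By \eqref{g2}, $T_1G=\sum B^{(j)}(t)\alpha_j$ with
$\alpha_j\in\mathcal{A}$. Let $T_2$ be the analogous operator in
$\partial_s$ whose kernel is spanned by the $\alpha_j$. Then $T_2T_1G=0$.
Since $T_2T_1w^{\pm1}\in\mathcal{A}w^{\pm1}$, we get $T_2T_1w=0$. If
$T_1w=0$ then $w$ is algebraic in $t$. Otherwise $T_1w$ is a non-zero
element of $\mathcal{A}w$ in the kernel of $T_2$, and $w$ is algebraic
in $s$.

By symmetry, assume the latter. Then $p=w_s/w$ is $O(1/(s-e_i))$ at $e_i$
and $O(1/s)$ at infinity, so only $l=0$ occurs in \eqref{terms}. Now
\eqref{xi} forces $\xi$ to be a linear combination of $1$ and the functions
$\sqrt{(t-e_i)/(s-e_i)}$. The functions $\log\rho$ and
$\log(\sqrt{s-e}+\sqrt{t-e})$ solve \eqref{epd}, with $\xi=1$ and
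$\xi=\frac12-\frac12\sqrt{(t-e)/(s-e)}$ respectively. A solution of
\eqref{epd} with $\xi=0$ is constant. Hence
\begin{equation}\label{form}
   w=C\rho^{\,n}\prod_{i=1}^r\bigl(\sqrt{s-e_i}+\sqrt{t-e_i}\bigr)^{m_i}
\end{equation}
with distinct $e_i$ and with $m_i\neq0$.

Moving $s$ around the $e_i$ produces all choices of sign for the
$\sqrt{s-e_i}$. So the orders of the branches of $w$ along $s=t$ are the
numbers
$$
   N=n+\sum_{i\in I}m_i,\qquad I\subset\{1,\dots,r\}.
$$
They are rational, since $w$ is algebraic in $s$. Thus $w$ is algebraic in
$(s,t)$. Changing the sign of $\sqrt{t-e_i}$ in \eqref{form} amounts to
replacing $(n,m_i)$ by $(n+m_i,-m_i)$, so we may assume that all $m_i>0$.

Some $N$ is non-zero, so a branch of $p$ has a pole along $s=t$, and
$p_s/p$ depends on $t$. We can therefore solve \eqref{g2}, taken at two
values of $t$, for $A$. This shows that $A$ is algebraic, and so is $B$ for
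the same reason. Equation \eqref{g2} now persists under analytic
continuation to the diagonal and to infinity.

\medskip\noindent{\it Step 4: the exponents.}
Near a general point of the diagonal, each branch has the form
$\psi=N\log\rho+\chi$ with $\chi$ holomorphic and symmetric in $(s,t)$. Up
to holomorphic terms, the left side of \eqref{g2} is
$$
   N\Bigl(-\frac{A(s)-B(t)}{\rho^2}+\frac{A'(s)+B'(t)}{2\rho}\Bigr).
$$
Let $N\neq0$. If the germs $A$ and $B$ differ, this has a double pole, so
either $N=-2$, or $N=2$ and $b\neq0$. If they agree, the left side of
\eqref{g2} is holomorphic and antisymmetric, so $b=0$ and $N$ is a positive
odd integer. Consequently
\begin{equation}\label{orders}
   N\in\{-2,0,2\}\ \text{ if }b\neq0,\qquad
   N\in\{-2,0,1,3,5,\dots\}\ \text{ if }b=0,
\end{equation}
and $A=B$ on every branch with $N$ odd.

Suppose first that all $N$ are even. Then $(n;m_1,\dots,m_r)$ is one of
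$$
   (\pm2;\,),\quad(0;2),\quad(-2;2),\quad(-2;4),\quad(-2;2,2).
$$
In the first three cases $\sqrt w$ is a constant multiple of
$(x-y)^{\pm1}$, for suitable functions $x(u)$ and $y(v)$. In the last two
it is a constant multiple of $\coth\frac{x-y}2$: substitute $s-e_1=e^{2x}$,
respectively $s-e_1=(e_2-e_1)\cosh^2x$, and likewise for $t$. So
$\eps\varphi=\Psi(x-y)$, where $\pm1/\Psi'$ is the identity or $\sinh$. In
either case $(\log\Psi')''=\Psi'^2$, which gives
\begin{equation}\label{sph}
   (\log\beta)_{uv}=(\log\gamma)_{uv}=\beta\gamma .
\end{equation}
These equations characterize the surfaces with two families of spherical
(possibly planar) curvature lines, and every such surface has three
parameters of Lie deformations, see \cite{bl29}, \cite[\S3]{fe02} and
\cite{cps21}.

Now suppose that some $N$ is odd, so that $b=0$ and $\eps=1$. Put
$m=\sum m_i$ and $d=n+m/2$. If $d\leq0$ then $1\leq n+m\leq-n$, and
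\eqref{orders} leaves only $(-2;3)$.

If $d>0$, fix a general $t$ and let $s\to\infty$. All functions have
Puiseux expansions there, with $w\sim Cs^d$, $p\sim d/s$ and
$q\sim q_0(t)s^{-\nu}$. Here $q_0\neq0$, and $\nu=1$ if $r=0$, while
$\nu=\frac12$ if $r>0$. From \eqref{g2} we get
$(Ap^2)_s\sim2aCd\,s^{d-1}$, so $A\sim A_0s^{d+2}$ with $A_0d^2=2aC$. The
$t$-derivative of \eqref{g2} is
$$
   Aq_{ss}+\tfrac12A'q_s=awq+O(s^{-\nu}),
$$
and its leading terms give $A_0\nu(\nu-d/2)=aC$. Hence
$(d-\nu)(d+2\nu)=0$, that is, $d=\nu$. So either $r=0$ and $n=1$, or
$2n+m=1$. Together with \eqref{orders} this leaves
$$
   (1;\,),\quad(0;1),\quad(-2;5),\quad(-2;3,2).
$$

\medskip\noindent{\it Step 5: the odd cases.}
Put $(x,y)=(s,t)$ if $r=0$, and $(x,y)=(\sqrt{s-e_1},-\sqrt{t-e_1})$
otherwise. Abbreviate
$$
   D=x-y,\qquad S=x+y,\qquad Z=\sqrt{x^2-e}+\sqrt{y^2-e},
$$
where $e=e_2-e_1\neq0$ when $r=2$. By Step 4, $w$ is a constant multiple of
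$D$, $D/S^2$, $D^3/S^2$ or $DZ^2/S^2$.

Write $x'^2=\Pi(x)$ and $y'^2=-\tilde\Pi(y)$, with algebraic functions
$\Pi$ and $\tilde\Pi$. Every branch of $w$ has odd order along $x=y$, so
every branch of $\Pi$ equals $\tilde\Pi$. Thus $\Pi=\tilde\Pi$ is rational,
and the Gauss equation gives
$$
   (\Pi(x)\psi_x^2)_x
   =2\psi_x\bigl(aw+\Pi(y)\psi_{yy}+\tfrac12\Pi'(y)\psi_y\bigr).
$$
Given $x_0\in\C$, take a general $y$. Then the right side is
$O(|x-x_0|^{-1/2})$ and $\psi_x$ does not tend to zero at $x_0$. So $\Pi$
has no finite poles. In the fourth case $\Pi$ vanishes at $\pm\sqrt e$,
where $\psi_x$ is unbounded. At infinity the right side is bounded and
$\psi_x\sim\pm1/x$. Therefore $\Pi(x)=c_3x^3+c_2x^2+c_1x+c_0$.

For such a polynomial, direct computation gives
\begin{gather*}
   \Delta\log D=\frac{c_3}2D,\qquad
   \Delta\log S=-c_1\frac D{S^2}
      +\frac{c_3}4\Bigl(3D-\frac{D^3}{S^2}\Bigr),\\
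   \Delta\log Z=\frac{c_3}4\Bigl(3D-\frac{D^3}{Z^2}\Bigr)
   \quad\text{if }\ \Pi=(x^2-e)(c_3x+c_2).
\end{gather*}
Hence
\begin{align*}
   \Delta\log\frac D{S^2}&=2c_1\frac D{S^2}
      +c_3\Bigl(\frac{D^3}{2S^2}-D\Bigr),\\
   \Delta\log\frac{D^3}{S^2}&=2c_1\frac D{S^2}+\frac{c_3}2\frac{D^3}{S^2},\\
   \Delta\log\frac{DZ^2}{S^2}&=\frac{c_3}2\frac{DZ^2}{S^2},
\end{align*}
where the last line uses $c_1=-ec_3$ and $Z^2+S^2D^2/Z^2=S^2+D^2-4e$. These
formulas show which $\Pi$ give solutions of $\Delta\psi=aw$ with $a\neq0$;
they are listed in the theorem below.

Conversely, $(U,V)=(x^2,y^2)$ solves \eqref{def} in all four cases, so
$\dim\D\geq2$. In the first case $(x,y)$ is another solution, so
$\dim\D=3$. In the second and third cases $\psi_x/\psi_y$ equals
$(3y-x)/(y-3x)$ and $-(x+5y)/(5x+y)$. In the fourth, the two branches of
$\psi_y/\psi_x$ at $x=\infty$ have the non-proportional limits
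$-3\pm2y/\sqrt{y^2-e}$. In none of these three cases is the ratio a product
of a function of $x$ and a function of $y$, so $\dim\D=2$ by Lemma
\ref{bound}. This completes the classification:

\begin{thm}\label{main}
Let $f$ be a non-degenerate analytic linear Weingarten surface.

If neither of $q^\pm$ is null, then $\dim\D=3$ when both families of
curvature lines are spherical, and $\dim\D=1$ otherwise.

If $|q^+|^2=0\neq|q^-|^2$, the same holds with exactly four exceptional
families. In these, $e^{2\varphi}$ is, on some open set, a constant
multiple of a function in the table, where $x(u)$ and $y(v)$ are
non-constant, possibly complex, solutions of $x'^2=\Pi(x)$ and
$y'^2=-\Pi(y)$, and $\Pi(x)=c_3x^3+c_2x^2+c_1x+c_0$:
$$
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c}
   e^{2\varphi} & \Pi & \dim\D\\ \hline
   x-y & c_3\neq0 & 3\\
   \dfrac{x-y}{(x+y)^2} & c_3=0,\ c_1\neq0 & 2\\
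   \dfrac{(x-y)^3}{(x+y)^2} & c_1=0,\ c_3\neq0 & 2\\
   \dfrac{(x-y)\bigl(\sqrt{x^2-e}+\sqrt{y^2-e}\bigr)^2}{(x+y)^2}
      & \Pi(\pm\sqrt e)=0,\ c_3e\neq0 & 2
\end{array}
$$
In the last three families $\D$ is spanned, over $\C$, by $(1,1)$ and
$(x^2,y^2)$; in the first, by these and $(x,y)$.
\end{thm}

Each of the four families contains real surfaces: take $\Pi$ real and
$e<0$, let $x$ and $y$ range over intervals on which $\Pi$ is positive and
negative respectively, and apply Lemma \ref{normal}. By Theorem \ref{dich},
the surfaces with $\dim\D\geq2$ in Theorems \ref{flat} and \ref{main} are
precisely those for which the linear Weingarten property does not follow
from $\beta$ and $\gamma$.

Finally, let $\mathfrak{p}$ be the point sphere complex and $\mathfrak{q}$
the null space form vector of Euclidean space. A surface of constant mean
curvature $H$ has $q^-=\mathfrak{p}$ and $q^+=\mathfrak{q}-H\mathfrak{p}$,
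and a surface of constant Gauss curvature $K\neq0$ has
$q^\pm=\mathfrak{q}\pm\sqrt K\,\mathfrak{p}$. So minimal surfaces fall
under the second part of Theorem \ref{main}, and all the others under the
first.

\end{document}
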